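\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,slashed}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DD}{\mathbb{D}}

\title[A short proof of the Morawetz estimate]{A short proof of the Morawetz estimate for the Regge--Wheeler and Zerilli equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the integrated local energy decay estimate of Andersson, Blue and Wang for the Regge--Wheeler and Zerilli equations on Schwarzschild. The multiplier is $(1-3M/r)\p_{r^*}$, and positivity follows by completing a square. One computation covers both equations and all modes $\ell\ge2$. We also deduce uniform boundedness of the non-degenerate energy and $t^{-3/2}$ decay in bounded regions of $r$.
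\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Outside a Schwarzschild black hole of mass $M>0$, the metric is
\[
g=-\eta\di t^2+\eta^{-1}\di r^2+r^2 g_{S^2},\qquad r>2M,
\]
where we write
\[
\mu=\frac{2M}{r},\qquad \eta=1-\mu,\qquad \Delta=r^2\eta .
\]
The tortoise coordinate satisfies $\mathrm{d}r/\mathrm{d}r^*=\eta$, and $u=t-r^*$, $v=t+r^*$ are null coordinates. The coordinates $(v,r)$ are regular at the future event horizon.

Gravitational perturbations of this metric are governed by two scalar equations, found by Regge and Wheeler \cite{RW} for odd parity and by Zerilli \cite{Z} for even parity. Blue and Soffer \cite{BS} proved integrated decay for the first, and Dafermos, Holzegel and Rodnianski \cite[\S11.2]{DHR} gave a proof with an explicit multiplier. The Zerilli potential is harder to handle because it depends rationally on the angular frequency. Decay for that equation is due independently to Hung, Keller and Wang \cite{HKW} and to Johnson (see \cite{J} and its references). Andersson, Blue and Wang \cite{ABW} proved the Morawetz estimate for both equations in the form considered here. They reduce it to a Hardy inequality, which in the Zerilli case they obtain by gluing hypergeometric functions at $r=3M$, with numerically computed constants.

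The argument closest to ours is Johnson's \cite{J}. He uses one explicit multiplier, containing an extra factor $1+3M/r$, for both equations. The additional Zerilli terms are controlled there by integration by parts formulae and a refined estimate for an inverse angular operator. For the scalar wave equation, Holzegel, Mavrogiannis and Velozo Ruiz \cite{HMV} gave a short proof with the profile $(1-3M/r)\sqrt{1+6M/r}$, which ends in the positivity of two polynomials of degrees six and seven.

We show that for linearized gravity the profile $1-3M/r$ needs no extra factor, and that with this choice two crude bounds on the potential suffice. The proof uses no Hardy inequality, no splitting in $r$ or $\ell$, and no polynomial inequality of degree above two.

\subsection{Regge--Wheeler and Zerilli equations}

Both equations have the form
\begin{equation}\label{eq:wave}
\Box_g\psi-V_g\psi=0,
\end{equation}
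with
\[
V_g^{RW}=-\frac{8M}{r^3},\qquad
V_g^{Z}=-\frac{8M}{r^3}\,\frac{(\kappa+3)(\kappa r+3M)r}{(\kappa r+6M)^2},\qquad
\kappa=(\ell-1)(\ell+2).
\]
The Zerilli equation is imposed on each spherical harmonic mode. As in \cite{ABW}, a \emph{solution} is smooth, real valued and supported on $\ell\ge2$. In Theorems \ref{thm:bound} and \ref{thm:decay} it is smooth up to the future horizon.

\subsection{Statement of main results}

Fix $r_{NH}>2M$ and $R>\max(r_{NH},3M)$, and set
\begin{gather*}
\Sigma_\tau=\{v=\tau+r_{NH}^*,\ r<r_{NH}\}\cup\{t=\tau,\ r\ge r_{NH}\},\\
\Sigma'_\tau=\Sigma_\tau\cap\{r\le R\},\qquad
\N_\tau=\{u=\tau-R^*,\ r\ge R\}.
\end{gather*}
Let $T=\p_t$, let $\sn$ be the gradient on the sphere of radius $r$, and let $\mathrm{d}\sigma$ be the measure on the unit sphere. The degenerate energy is
\[
E^T(\psi,\tau)=\int_{\{t=\tau\}}\Big(|T\psi|^2+|\p_{r^*}\psi|^2+\eta|\sn\psi|^2+\eta\frac{\psi^2}{r^2}\Big)r^2\di r^*\di\sigma .
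\]
On $S=\Sigma_\tau$ or $S=\Sigma'_\tau\cup\N_\tau$, the non-degenerate energy is
\[
E^N(\psi,S)=\int_S\Big(\mathbf 1_{\{t=\tau\}}|T\psi|^2+|\p_r^S\psi|^2+|\sn\psi|^2+\frac{\psi^2}{r^2}\Big)r^2\di r\di\sigma ,
\]
where $\p_r^S$ is the $r$-derivative along $S$. Up to constants, these are the energies of \cite{ABW}.

\begin{theorem}[Uniform Boundedness of the Energy]\label{thm:bound}
Every solution of the Regge--Wheeler or Zerilli equation satisfies, for $\tau\ge\tau_0$,
\[
E^N(\psi,\Sigma_\tau)\lesssim E^N(\psi,\Sigma_{\tau_0}).
\]
\end{theorem}

The main theorem, from which the other two are derived, is the following.

\begin{theorem}[Integrated Decay Estimate]\label{thm:main}
There is a constant $C=C(M)$ such that every solution of the Regge--Wheeler or Zerilli equation satisfies
\begin{multline}\label{eq:main}
\int_{\tau_0}^\infty\!\!\int_{2M}^\infty\!\int_{S^2}
\bigg[\frac{\Delta^2}{r^6}|\p_r\psi|^2+\frac{\psi^2}{r^3}
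+\Big(1-\frac{3M}{r}\Big)^2\Big(\frac{|\p_t\psi|^2}{r^2}+\frac{|r\sn\psi|^2}{r^3}\Big)\bigg]
r^2\di\sigma\di r\di t\\
\le C\,E^T(\psi,\tau_0).
\end{multline}
\end{theorem}

This contains \cite[Theorem 1.3]{ABW}. There the weights on $\psi^2$ and $|\p_t\psi|^2$ are smaller by one power of $r$, and the factor $(1-3M/r)^2$ is replaced by the indicator function of $\{|r-3M|>\bar r\}$ for some $\bar r>0$.

For the decay statement, let $\DD=\{r\p_v,\eta^{-1}\p_u,\Omega_1,\Omega_2,\Omega_3\}$, where the $\Omega_i$ generate the rotations. An expression containing $\DD^n$ is summed over all products of at most $n$ of these vector fields. Put $\tau_+=1+\tau-\tau_0$ and
\[
I_d=\int_{\Sigma'_{\tau_0}\cup\N_{\tau_0}}|\DD^d\psi|^2r^2\di r\di\sigma .
\]

\begin{theorem}[Energy Decay and Pointwise Decay]\label{thm:decay}
For all integers $n,k\ge0$ there is $d$ such that every solution of the Regge--Wheeler or Zerilli equation satisfies, for $\tau\ge\tau_0$,
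\begin{align*}
E^N(\DD^nT^k\psi,\Sigma'_\tau\cup\N_\tau)+\sup_{\Sigma'_\tau\cup\N_\tau}r|\DD^nT^k\psi|^2&\lesssim I_d\,\tau_+^{-2k-2},\\
\sup_{\Sigma'_\tau}|\DD^nT^k\psi|^2&\lesssim I_d\,\tau_+^{-2k-3}.
\end{align*}
\end{theorem}

\begin{remark}
The cases $k=0,1$ give the rates in \cite[Theorem 1.5]{ABW}. That statement takes a supremum over all orders in both the hypothesis and the conclusion. We state the result one order at a time, and our data norm includes derivatives transversal to the horizon. We do not track $d$, so we do not recover the explicit derivative counts of \cite[\S4]{ABW}.
\end{remark}

\subsection{Comment on the proof}

\textbf{Integrated local energy decay.}
For a mode with one-dimensional potential $V$, the classical multiplier $f\p_{r^*}+\frac12f'$ gives an estimate once $f'$ and $-2fV'-f'''$ are positive. This reduction is standard, as is adding a multiple of the energy current to make the fluxes positive; see \cite{DHR,HMV}.

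Our contribution is Lemmas \ref{lem:U} and \ref{lem:key}. For $f=2-3\mu=2(1-3M/r)$, the derivative $f'$ is a multiple of the centrifugal potential $\eta/r^2$, whose own derivative is divisible by $f$. As a result, $-2fV'-f'''$ takes the form of a quadratic in $f$, and we complete the square.

\textbf{$r^p$ hierarchy.}
The deduction of Theorems \ref{thm:bound} and \ref{thm:decay} uses known ideas. The red-shift and $r^p$ multipliers are due to Dafermos and Rodnianski \cite{DRred,DRrp}. Faster decay of $T\psi$ through an extended hierarchy, and the interpolation in time, come from Schlue \cite{S} and Moschidis \cite{Mos}, and are also used in \cite{ABW}. Our commuted quantity is a variant of that of Angelopoulos, Aretakis and Gajic \cite{AAG}.

Section \ref{sec:pre} sets up the one-dimensional problem. Theorems \ref{thm:main} and \ref{thm:bound} are proved in Section \ref{sec:mor}, and Theorem \ref{thm:decay} in Section \ref{sec:decay}.

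\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

By scaling we assume $2M=1$, so that $\mu=1/r\in(0,1)$. We write $x=r^*$, denote $\p_x$ by a prime, and set
\[
L_\pm=\p_t\pm\p_x,\qquad P=\mu^2\eta,\qquad \Lambda=\ell(\ell+1)\ge6 .
\]
On functions of $r$ we have $\p_x=-P\p_\mu$. Constants in $\lesssim$ and $\sim$ never depend on $\ell$, on time, or on the solution.

Expand $\psi=\sum\psi_{\ell m}Y_{\ell m}$ in real orthonormal spherical harmonics, and let $\Psi=r\psi_{\ell m}$. Equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:mode}
L_-L_+\Psi+V\Psi=0,\qquad V=PU,\qquad U=\Lambda+\mu+r^2V_g .
\end{equation}

\subsection{The potentials}

The next lemma is all that Section \ref{sec:mor} uses about $V_g$.

\begin{lemma}\label{lem:U}
For both equations, all $\ell\ge2$ and all $\mu\in[0,1]$,
\[
-6\le \p_\mu U\le0,\qquad \Lambda-3\le U\le\Lambda .
\]
In particular, $U\ge\Lambda/2\ge3$.
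\end{lemma}

\begin{proof}
In the Regge--Wheeler case $U=\Lambda-3\mu$. In the Zerilli case
\[
U=\Lambda+\mu-\frac23(\kappa+3)\Big(1-\frac{\kappa^2}{(\kappa+3\mu)^2}\Big),\qquad
\p_\mu U=1-\frac{4(\kappa+3)\kappa^2}{(\kappa+3\mu)^3}.
\]
Since $\kappa\ge4$, the last fraction lies between $4\kappa^2/(\kappa+3)^2>1$ and $4(\kappa+3)/\kappa\le7$. So $U$ decreases from $U(0)=\Lambda$ to $U(1)=\Lambda-3+6/(\kappa+3)$.
\end{proof}

\subsection{Energy estimate for wave equation}

Let $a$ and $w$ be functions of $x$. The product rule and \eqref{eq:mode} give
\begin{gather}
L_\mp\big(a(L_\pm\Psi)^2\big)+L_\pm\big(aV\Psi^2\big)\pm\big(a'(L_\pm\Psi)^2-(aV)'\Psi^2\big)=0,\label{eq:a}\\
\sum_\pm L_\mp\big(w\Psi L_\pm\Psi\mp\tfrac12w'\Psi^2\big)+2w\big(\Psi'^2-(T\Psi)^2\big)+(2wV-w'')\Psi^2=0.\label{eq:w}
\end{gather}
Adding the two cases of \eqref{eq:a} with $a=1$ gives conservation of energy:
\begin{equation}\label{eq:e}
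L_-e_++L_+e_-=0,\qquad e_\pm=(L_\pm\Psi)^2+V\Psi^2\ge0 .
\end{equation}

Each of the foliations $\{t=\tau\}$, $\Sigma_\tau$ and $\Sigma'_\tau\cup\N_\tau$ consists of graphs $S_\tau=\{t=\tau+h(x)\}$, where $h\ge0$ is piecewise linear with slopes in $\{-1,0,1\}$. The flux of a pair $A=(A_+,A_-)$ is
\[
F[A](\tau)=\int_{S_\tau}\big((1+h')A_++(1-h')A_-\big)\di x .
\]
For $\tau_1\le\tau_2$, we write $\iint$ for the integral with respect to $\mathrm{d}t\di x$ between $S_{\tau_1}$ and $S_{\tau_2}$.

\begin{lemma}\label{lem:div}
Let $A_\pm$ be $C^1$. If $A_\pm,B,G\ge0$ and $L_-A_++L_+A_-+B\le G$, then
\[
F[A](\tau_2)+\iint B\le F[A](\tau_1)+\iint G .
\]
\end{lemma}

\begin{proof}
Apply the divergence theorem on the bounded part of the region where $t+|x|\le K$. The two new sides are null and belong to the future boundary, so they contribute $2\int A_\pm\di x\ge0$ to the left-hand side. Drop them and let $K\to\infty$, using monotone convergence.
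\end{proof}

\section{Integrated local energy decay and uniform bound}\label{sec:mor}

\subsection{Morawetz vector field}

From now on, $f=2-3\mu$.

\begin{lemma}\label{lem:key}
We have $f'=3P$ and
\[
-2fV'-f'''\ \ge\ \tfrac15\mu P\,(Uf^2+3\mu\eta)\ \gtrsim\ \mu P\,(1+\Lambda f^2).
\]
\end{lemma}

\begin{proof}
From $\p_x=-P\p_\mu$, $\p_\mu P=\mu f$ and $\p_\mu(\mu f)=2(f-1)$, we get $f'=3P$, $f''=-3\mu fP$ and
\begin{equation}\label{eq:der}
f'''=3\mu^2f^2P+6(f-1)P^2,\qquad V'=-\mu fV-P^2\p_\mu U .
\end{equation}
Therefore
\begin{equation}\label{eq:quad}
\frac{-2fV'-f'''}{\mu P}=(2U-3\mu)f^2+\mu\eta\,\big(6+2(\p_\mu U-3)f\big).
\end{equation}
We use the inequality
\[
18s-15s^2=\tfrac{27}5-15\big(s-\tfrac35\big)^2\le\tfrac{27}5
\]
twice, together with Lemma \ref{lem:U}. With $s=|f|$ it gives
\[
6+2(\p_\mu U-3)f\ge6-18|f|\ge\tfrac35-15f^2 .
\]
With $s=\mu$ it gives
\[
2U-3\mu-15\mu\eta=2U-(18\mu-15\mu^2)\ge2U-\tfrac{27}5\ge\tfrac15U .
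\]
Inserting these in \eqref{eq:quad} proves the first inequality. The second holds because $U\ge\Lambda/2$, and because $f$ and $\mu\eta$ have no common zero in $[0,1]$.
\end{proof}

\subsection{Integrated decay estimate}

Define
\[
\Q[\Psi]=P\Psi'^2+P\big(f^2+\Lambda^{-1}\big)(T\Psi)^2+\mu P\,(1+\Lambda f^2)\Psi^2 .
\]

\begin{lemma}\label{lem:mor}
For each of the three foliations, $\iint\Q[\Psi]\lesssim F[e](\tau_1)$.
\end{lemma}

\begin{proof}
Let $\gamma=\varepsilon P(f^2+\Lambda^{-1})$ with $0<\varepsilon\le1$. Add the upper case of \eqref{eq:a} with $a=f$, the lower case with $a=-f$, and \eqref{eq:w} with $w=f'-\gamma$. The result is $L_-A_++L_+A_-+B=0$, where
\begin{align*}
A_\pm&=\pm f\big((L_\pm\Psi)^2-V\Psi^2\big)+w\Psi L_\pm\Psi\mp\tfrac12w'\Psi^2,\\
B&=(4f'-2\gamma)\Psi'^2+2\gamma(T\Psi)^2+\big({-2fV'}-f'''-2\gamma V+\gamma''\big)\Psi^2 .
\end{align*}
The function $\gamma/\varepsilon$ is a polynomial in $\mu$ with bounded coefficients, and
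\[
\gamma\le5\varepsilon P,\qquad
\gamma V\le\varepsilon\mu P(1+\Lambda f^2),\qquad
|\gamma''|=P\,|\p_\mu(P\p_\mu\gamma)|\lesssim\varepsilon\mu P .
\]
By Lemma \ref{lem:key}, we can fix $\varepsilon$, independently of $\ell$, so that $B\gtrsim\Q[\Psi]$.

Since $|f|\le2$ and $|w|+|w'|\lesssim P\le\min(1,V)$, there is an absolute constant $C$ with $|A_\pm|\le Ce_\pm$. By \eqref{eq:e}, Lemma \ref{lem:div} applies to $A+Ce$ with $G=0$. It gives $\iint B\le2CF[e](\tau_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $h=0$, and note that $r\psi_{\ell m}'=\Psi'-\mu\eta\Psi$ and $(\mu\eta)^2\le P\le\mu$. One mode contributes to the left-hand side of \eqref{eq:main} the integral, with respect to $\mathrm{d}t\di x$, of
\[
P(\Psi'-\mu\eta\Psi)^2+\mu P\Psi^2+\tfrac14f^2P\big((T\Psi)^2+\mu\Lambda\Psi^2\big)\lesssim\Q[\Psi].
\]
Its contribution to $E^T(\psi,\tau_0)$ is
\[
\int_{\{t=\tau_0\}}\big((T\Psi)^2+(\Psi'-\mu\eta\Psi)^2+(\Lambda+1)P\Psi^2\big)\di x\sim F[e](\tau_0).
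\]
Apply Lemma \ref{lem:mor} with $\tau_1=\tau_0$ and $\tau_2\to\infty$, and sum over $\ell$ and $m$.
\end{proof}

\begin{remark}
The factor $(1-3M/r)^2$ can be removed from \eqref{eq:main} if $E^T(T\psi,\tau_0)$ is added on the right. Indeed, $G=2P(T\Psi)^2+|P''|\Psi^2\lesssim\Q[\Psi]+\Q[T\Psi]$. Lemma \ref{lem:div}, applied to \eqref{eq:w} with $w=P$ plus a large multiple of \eqref{eq:e}, then bounds $\iint PV\Psi^2$. This supplies the angular derivatives near $r=3M$.
\end{remark}

\subsection{Non-degenerate energy}

Let $S_\tau$ be $\Sigma_\tau$ or $\Sigma'_\tau\cup\N_\tau$, and put
\[
E[\Psi](\tau)=\int_{S_\tau}\Big((1+h')(L_+\Psi)^2+(1-h')\frac{(L_-\Psi)^2}{\eta}+2V\Psi^2\Big)\di x .
\]
Since $V\sim\Lambda P$ and $r\p_r^S\psi_{\ell m}=\p_r^S\Psi-\mu\Psi$, we have $\sum_{\ell,m}E[\Psi]\sim E^N(\psi,S_\tau)$. Let $E_{\le\rho}$ be the part of the integral $E$ over $r\le\rho$.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
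Choose a smooth function $\chi(r)\ge0$ that equals $1$ for $r\le9/8$ and vanishes for $r\ge5/4$, and let $a=\chi/\eta$. Adding the lower case of \eqref{eq:a} to \eqref{eq:e} gives
\[
L_-A_++L_+A_-+\frac{\chi\mu^2}{\eta}(L_-\Psi)^2=(\p_r\chi)(L_-\Psi)^2-\eta\,\p_r(\chi\mu^2U)\Psi^2,
\]
where $A_+=e_++aV\Psi^2$ and $A_-=e_-+a(L_-\Psi)^2$.

The right-hand side is $O(\Q[\Psi])$, because $|f|\ge2/5$ on the support of $\chi$ and $\eta\ge1/9$ on the support of $\p_r\chi$. Also $F[A]\sim E[\Psi]$, because $1+h'=0$ for $r<r_{NH}$. Lemmas \ref{lem:div} and \ref{lem:mor} now give
\[
E[\Psi](\tau_2)+\iint\Big(\frac{\chi}{\eta}(L_-\Psi)^2+\Q[\Psi]\Big)\lesssim E[\Psi](\tau_1).
\]
Summing over $\ell$ and $m$ proves the theorem.
\end{proof}

For fixed $\rho$, the integrand of $E_{\le\rho}$ is at most a constant times $\Lambda$ times the last spacetime integrand. So we have also shown that
\begin{equation}\label{eq:loc}
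E[\Psi](\tau_2)+\Lambda^{-1}\int_{\tau_1}^{\tau_2}E_{\le\rho}[\Psi]\di\tau\lesssim_\rho E[\Psi](\tau_1).
\end{equation}

\section{Decay estimate}\label{sec:decay}

In this section $S_\tau=\Sigma'_\tau\cup\N_\tau$, $\tau_0=0$ and $L=L_+$. We write $X\lessapprox Y$ for $X\le C\Lambda^CY$, where $C$ may depend on the number of derivatives involved. The powers of $\Lambda$ will be absorbed by angular derivatives of the data.

By the formulas in Lemma \ref{lem:U}, each $\p_\mu^jU$ with $j\ge1$ is bounded uniformly in $\ell$. We also use the following consequence of $\p_x=-P\p_\mu$: if a smooth function of $\mu$ is $O(r^{-i})$, then its $j$th derivative in $x$ is $O(r^{-i-j})$.

\subsection{Energy decay}

For $p\in\{0,1,2\}$ and $n\ge0$, let
\[
E_p^n[\Psi](\tau)=\sum_{j+k\le n}\Big(E[T^k\Psi](\tau)+\int_{\N_\tau}r^{p+2j}(L^{j+1}T^k\Psi)^2\di x\Big).
\]

\begin{lemma}[$r^p$ Integrated Decay Estimate]\label{lem:rp}
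For $p=1,2$ and $n\ge0$,
\begin{equation}\label{eq:rp}
E_p^n[\Psi](\tau_2)+\int_{\tau_1}^{\tau_2}E_{p-1}^n[\Psi]\di\tau\lessapprox E_p^n[\Psi](\tau_1).
\end{equation}
Moreover, $E_2^n[T\Psi]\lessapprox E_0^{n+1}[\Psi]$ on each leaf.
\end{lemma}

\begin{proof}
Since $L_-=2T-L$, equation \eqref{eq:mode} gives
\begin{equation}\label{eq:LT}
2L^{j+1}T\Psi=L^{j+2}\Psi-L^j(V\Psi).
\end{equation}
Thus $r^{2j+2}(L^{j+1}T\Psi)^2\lessapprox V\Psi^2+\sum_{i\le j+1}r^{2i}(L^{i+1}\Psi)^2$ on $\N_\tau$. Applied to each $T^k\Psi$, this proves the last claim.

We prove \eqref{eq:rp} by induction on $n$. Let $\xi(r)$ be smooth and nondecreasing, with $\xi=0$ for $r\le R$ and $\xi=1$ for $r\ge2R$.

For $n=0$, use the upper case of \eqref{eq:a} with $a=\xi r^p$. The flux is $2\int_{\N_\tau}a(L\Psi)^2\di x$, and the bulk term is $a'(L\Psi)^2-(aV)'\Psi^2$. For $r\ge8$, Lemma \ref{lem:U} gives
\[
-(rV)'=P\big((1-2\mu)U+\mu\eta\,\p_\mu U\big)\ge\tfrac12V,\qquad
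|(r^2V)'|=P\,|U-\eta\,\p_\mu U|\le3V .
\]
All spacetime terms in $r\le\max(8,2R)$ are controlled by \eqref{eq:loc}, so Lemma \ref{lem:div} gives the case $p=1$. That case bounds $\iint V\Psi^2$, which is the only further error when $p=2$.

For $n\ge1$, the formula for $V'$ in \eqref{eq:der} gives
\[
L_-\big(L^2\Psi+\mu fL\Psi\big)=-\big(V+(\mu f)'\big)L\Psi+P^2(\p_\mu U)\Psi .
\]
The two coefficients on the right are $O(\Lambda r^{-2})$ and $O(r^{-4})$. Set
\[
\Theta=L^{n-1}\big(L^2\Psi+\mu fL\Psi\big),\qquad Z=\sum_{j<n}r^{2j}(L^{j+1}\Psi)^2 .
\]
By the Leibniz rule,
\begin{equation}\label{eq:Theta}
r^{2n}(\Theta-L^{n+1}\Psi)^2\lesssim Z,\qquad
r^{2n+2}(L_-\Theta)^2\lessapprox Z+r^{-4}\Psi^2 .
\end{equation}
Use the first bound, and on $R\le r\le2R$ use \eqref{eq:LT} with $j=n-1$. They show that, for $q\in\{0,1,2\}$, the energy $E_q^n[\Psi]$ is comparable up to powers of $\Lambda$ to
\[
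E_q^{n-1}[\Psi]+E_q^{n-1}[T\Psi]+\int_{\N_\tau}\xi r^{q+2n}\Theta^2\di x .
\]
The induction hypothesis handles the first two terms. For the third, let $a=\xi r^{p+2n}$, so that $a'\ge\eta a/r$. From $L_-(a\Theta^2)+a'\Theta^2=2a\Theta L_-\Theta$ and \eqref{eq:Theta}, we obtain
\[
L_-(a\Theta^2)+\frac{\eta a}{2r}\Theta^2\le\frac{2ar}{\eta}(L_-\Theta)^2\lessapprox\xi\big(r^{p-1}Z+V\Psi^2\big).
\]
The spacetime integral of the right-hand side is $\lesssim\int_{\tau_1}^{\tau_2}E_{p-1}^{n-1}[\Psi]\di\tau$, which is bounded by induction. Lemma \ref{lem:div} finishes the proof.
\end{proof}

\begin{lemma}[Energy Decay]\label{lem:decay}
Let $J=E_2^{n+k+2}[\Psi](0)$. For $\tau\ge0$,
\[
E_0^n[T^k\Psi](\tau)\lessapprox J\tau_+^{-2k-2},\qquad
E_{\le R}[T^k\Psi](\tau)\lessapprox J\tau_+^{-2k-3}.
\]
\end{lemma}

\begin{proof}
For $\tau\le1$ this follows from \eqref{eq:rp}, so let $\tau\ge1$. Lemma \ref{lem:rp} gives, for every $s>0$,
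\begin{align*}
sE_1^n[\Psi](s)&\lessapprox\int_{s/2}^sE_1^n[\Psi]\lessapprox E_2^n[\Psi](s/2),\\
sE_2^n[T\Psi](s)&\lessapprox\int_{s/2}^sE_0^{n+1}[\Psi]\lessapprox E_1^{n+1}[\Psi](s/2).
\end{align*}
Alternating these two inequalities, we find
\[
\int_\tau^\infty E_0^n[T^k\Psi]\lessapprox E_1^n[T^k\Psi](\tau)\lessapprox\tau^{-2k-1}E_2^{n+k}[\Psi](0).
\]
Every smooth $\varphi$ satisfies, at fixed $x$,
\begin{equation}\label{eq:sob}
\varphi(\tau)^2\lesssim\tau^{-1}\int_\tau^{2\tau}\varphi^2+\tau\int_\tau^{2\tau}(T\varphi)^2 .
\end{equation}
Apply this to each term of $E_0^n[T^k\Psi]$, and use the preceding bound for $k$ and $k+1$. This proves the first claim. By \eqref{eq:loc} it follows that $\int_\tau^\infty E_{\le R}[T^k\Psi]\lessapprox\tau^{-2k-2}E_2^{k+1}[\Psi](0)$. A second application of \eqref{eq:sob} proves the second claim.
\end{proof}

\subsection{Improved decay estimate}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
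The $\Omega_i$ commute with $T$, $r\p_v$ and $\eta^{-1}\p_u$, and have norm at most $\Lambda^{1/2}$ on each eigenspace. The embedding $H^2(S^2)\subset L^\infty(S^2)$ also costs only a power of $\Lambda$. It therefore suffices to estimate, up to powers of $\Lambda$, the functions $DT^k(\Psi/r)$, where $D$ is a product of at most $n$ factors $rL$ and $\eta^{-1}L_-$.

\emph{The region $r\ge R$.}
Here $\eta^{-1}L_-=\eta^{-1}(2T-\mu\,rL)$. So $rDT^k(\Psi/r)$ is a combination of the functions $\varphi=r^jL^jT^{i+k}\Psi$, $i+j\le n$, with coefficients smooth in $\mu\in[0,1/R]$. The one-dimensional Sobolev inequality on dyadic intervals in $r$, and Lemma \ref{lem:decay}, give
\[
\sup_{\N_\tau}\frac{\varphi^2}{r}\lesssim\int_{\N_\tau}\Big((L\varphi)^2+\frac{\varphi^2}{r^2}\Big)\di x\lesssim E_0^n[T^k\Psi](\tau)\lessapprox J\tau_+^{-2k-2}.
\]
This gives both the energy bound and the pointwise bound on $\N_\tau$.

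\emph{The region $r\le R$.}
Use the coordinates $(v,r)$, in which $\eta^{-1}L_-=-\p_r$ and $L=2T+\eta\p_r$. It suffices to show, for all $j$ and $k$, that
\[
W_{j,k}(\tau)=\sup_{\Sigma'_\tau}|\p_r^jT^k\Psi|
\]
decays like $\tau_+^{-k-3/2}$. This also bounds the energies on $\Sigma'_\tau$. For $j=0$ it follows from Lemma \ref{lem:decay} and the Sobolev inequality on $1\le r\le R$.

Equation \eqref{eq:mode} now reads $\p_rL\Psi=\mu^2U\Psi$. Differentiating it $j-1$ times gives
\[
(L+j\mu^2)\p_r^j\Psi=\sum_{i<j}O(\Lambda)\,\p_r^i\Psi,\qquad j\ge1 .
\]
Followed to the past, an integral curve of $L$ stays in $r\le R$, where $L\tau=1-h'\in\{1,2\}$. It therefore reaches $\Sigma'_0$. Integrating along it, with $c=1/(2R^2)$, we get
\[
W_{j,k}(\tau)\lessapprox e^{-c\tau}W_{j,k}(0)+\sum_{i<j}\int_0^\tau e^{-c(\tau-s)}W_{i,k}(s)\di s .
\]
The required rate follows by induction on $j$.

\emph{Summation.}
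The constants in these bounds are powers of $\Lambda$ times finitely many of the quantities $E_2^{n'}[\Psi](0)$ and $W_{j,k'}(0)^2$. We have $T=\mu\,(r\p_v)+\eta\,(\eta^{-1}\p_u)$, and $-\sum_i\Omega_i^2$ acts on each mode as $\Lambda$. With the Sobolev inequality on $1\le r\le R$, this shows that the sum of the constants over $\ell$ and $m$ is $\lesssim I_d$ for $d$ large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} L.~Andersson, P.~Blue and J.~Wang, \emph{Morawetz estimate for linearized gravity in Schwarzschild}, arXiv:1708.06943.

\bibitem{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, arXiv:1612.01565.

\bibitem{BS} P.~Blue and A.~Soffer, \emph{The wave equation on the Schwarzschild metric II: Local decay for the spin 2 Regge Wheeler equation}, arXiv:gr-qc/0310066.

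\bibitem{DHR} M.~Dafermos, G.~Holzegel and I.~Rodnianski, \emph{The linear stability of the Schwarzschild solution to gravitational perturbations}, arXiv:1601.06467.

\bibitem{DRred} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, arXiv:gr-qc/0512119.

\bibitem{DRrp} M.~Dafermos and I.~Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.

\bibitem{HMV} G.~Holzegel, G.~Mavrogiannis and R.~Velozo Ruiz, \emph{A note on integrated local energy decay estimates for spherically symmetric black hole spacetimes}, arXiv:2403.02533.

\bibitem{HKW} P.-K.~Hung, J.~Keller and M.-T.~Wang, \emph{Linear stability of Schwarzschild spacetime: decay of metric coefficients}, arXiv:1702.02843.

\bibitem{J} T.~W.~Johnson, \emph{The linear stability of the Schwarzschild solution to gravitational perturbations in the generalised wave gauge}, arXiv:1810.01337.

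\bibitem{Mos} G.~Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, Ann. PDE \textbf{2} (2016), Art.~6.

\bibitem{RW} T.~Regge and J.~A.~Wheeler, \emph{Stability of a Schwarzschild singularity}, Phys. Rev. \textbf{108} (1957), 1063--1069.

\bibitem{S} V.~Schlue, \emph{Decay of linear waves on higher dimensional Schwarzschild black holes}, arXiv:1012.5963.

\bibitem{Z} F.~J.~Zerilli, \emph{Effective potential for even-parity Regge--Wheeler gravitational perturbation equations}, Phys. Rev. Lett. \textbf{24} (1970), 737--738.

\end{thebibliography}

\end{document}
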